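\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{hypo}[thm]{Hypotheses}
\newtheorem{que}[thm]{Question}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\FD}{\mathfrak{D}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\suc}{\succcurlyeq}
\newcommand{\Adm}[1]{\operatorname{Adm}^{w}_{#1}}
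\newcommand{\Cw}{\mathcal{C}^{w}_{\al}}

\title{Operator Inequalities, Functional Models and Convolution Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k=1/\al$ have positive Taylor coefficients $k_n$. We study when the inequality $\al(T^*,T)\ge0$ is enough, by itself, to give $T$ a functional model of Agler type. We prove that it is enough if $\sum_j k_jk_{n-j}\le Ck_n$. This removes a convergence assumption on $T$ from a theorem of Abadias, Bello and Yakubovich, and determines exactly the kernels for which the conclusion of that theorem holds. Two further results cover the case $\al(1)=0$. We also show that the inequality alone does not suffice in general, even if $\sum k_n<\infty$ and $k_{n+1}/k_n\to1$.
\end{abstract}

\keywords{functional model; operator inequality; weighted shift; Nevanlinna-Pick kernel}

\maketitle

\section{Introduction}

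\subsection{Motivation}
Take a power series $\al(t)=\sum_{n\ge0}\al_nt^n$ with real coefficients and a bounded operator $T$ on a separable Hilbert space $H$, and form
\begin{equation}\label{eq:her}
\al(T^*,T):=\sum_{n=0}^\infty\al_nT^{*n}T^n .
\end{equation}
For $\al(t)=1-t$, the inequality $\al(T^*,T)\ge0$ defines the contractions. Each contraction is a \emph{part} (a restriction to an invariant subspace, up to unitary equivalence) of the orthogonal sum of a backward shift and an isometry \cite{NFBK}. Agler \cite{Agl82} found that for more general $\al$ one should use the weighted backward shift determined by $1/\al$, at least if the spectrum $\sigma(T)$ lies in the open unit disc $\D$.

When the spectrum reaches the unit circle, the inequality is usually accompanied by another assumption on $T$. Agler \cite{Agl85} imposes further inequalities, while M\"uller \cite{Mul} and Olofsson \cite{Olo} treat contractions. Recent work on characteristic functions \cite{BJ,GLTZ} deals with pure operators, for which the existence of the model is in effect assumed. No such assumption is needed for regular Nevanlinna-Pick kernels, by a theorem of Clou\^atre and Hartz \cite{CH}.

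Abadias, Bello and Yakubovich \cite{ABY} obtained a model for a class of kernels that need not be of Nevanlinna-Pick type. They assume, besides the inequality, that a second operator series converges. Their sequel \cite{ABY2} concerns models up to similarity. The theorem of \cite{ABY} is our starting point.

\subsection{Our setting}
We write $h_n$ for the coefficients of a real formal power series $h$, and $h^{\pm}$ for the series with coefficients $\max(\pm h_n,0)$. The relation $g\pre h$ means that $g_n\le h_n$ for all $n$, and $g\lesssim h$ means that $g\pre Ch$ for some constant $C>0$. The Wiener algebra of series with summable coefficients is denoted by $A_W$. We keep the framework of \cite{ABY}.

\begin{hypo}\label{hyp}
The function $\al\in A_W$ has no zeros in $\D$, $\al_0=1$, and all Taylor coefficients $k_n$ of $k:=1/\al$ are positive.
\end{hypo}

We put $\be:=\al^++\al^-$. The case $\al(1)=0$ is called \emph{critical}. The case $\al(1)>0$, which is equivalent to $k\in A_W$, is called \emph{subcritical}.

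Let $\Adm h$ be the class of operators $T$ such that $\sum|h_n|T^{*n}T^n$ converges in the strong operator topology. For $T\in\Adm\al$ the series \eqref{eq:her} converges in this topology too. As in \cite{ABY}, the notation $\al(T^*,T)\ge0$, or $T\in\Cw$, includes the requirement $T\in\Adm\al$. For such $T$ we put $D:=\al(T^*,T)^{1/2}$ and $\FD:=\ol{DH}$.

Given a Hilbert space $\CE$, let $\CH_k\otimes\CE$ consist of the $\CE$-valued power series $x=\sum x_nt^n$ with $\|x\|^2=\sum k_n\|x_n\|^2<\infty$. The backward shift $B_k\otimes I_\CE$ sends $x$ to $(x-x_0)/t$.

\begin{defi}
An operator is \emph{$\al$-modelable} if it is a part of $(B_k\otimes I_\CE)\oplus S$ for some Hilbert space $\CE$ and some isometry $S$.
\end{defi}

The shift $B_k$ is bounded and belongs to $\Adm\al$ exactly when
\begin{equation}\label{eq:adm}
\be k\lesssim k ,
\end{equation}
and then all $\al$-modelable operators lie in $\Cw$ (see Lemma~\ref{lem:shift}). We are concerned with the converse.

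\begin{que}\label{que}
For which $\al$ is every $T\in\Cw$ with $\sigma(T)\subset\ol\D$ $\al$-modelable?
\end{que}

The two closest results are the following. In both, Hypotheses~\ref{hyp} are in force.

\begin{thm}[{\cite[Theorem 1.3]{CH}}, for one operator]\label{thm:CH}
Suppose that $\al_n\le0$ for $n\ge1$ (the Nevanlinna-Pick case) and $k_{n+1}/k_n\to1$. Then $T$ is $\al$-modelable if and only if $\al(T^*,T)\ge0$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.5]{ABY}}]\label{thm:ABY}
Suppose that $k\in A_W$, $k_n^{1/n}\to1$, $\sup k_n/k_{n+1}<\infty$ and
\begin{equation}\label{eq:ABY}
\lim_{m\to\infty}\ \sup_{n\ge2m}\ \sum_{m\le j\le n/2}\frac{k_jk_{n-j}}{k_n}=0 .
\end{equation}
Then $B_k$ is bounded, and $T$ is a part of some $B_k\otimes I_\CE$ if and only if $T\in\Cw\cap\Adm k$.
\end{thm}

\subsection{Main results}
Our first theorem removes the assumption $T\in\Adm k$ from Theorem~\ref{thm:ABY}. It also replaces the conditions on $k$ by the weakest possible ones. The relevant condition is
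\begin{equation}\label{eq:alg}
\sup_{n\ge0}\ \sum_{j=0}^n\frac{k_jk_{n-j}}{k_n}<\infty,\qquad\text{that is,}\qquad k^2\lesssim k .
\end{equation}

\begin{thm}\label{thm:A}
Assume Hypotheses~\ref{hyp}.
\begin{enumerate}[\rm(i)]
\item If \eqref{eq:alg} holds, then $B_k$ is bounded, $\Adm\al\subset\Adm k$, and every $T$ with $\al(T^*,T)\ge0$ is a part of $B_k\otimes I_\FD$.
\item If moreover $\be\lesssim k$, then $T$ is a part of some $B_k\otimes I_\CE$ if and only if $\al(T^*,T)\ge0$.
\item The conclusion of Theorem~\ref{thm:ABY} holds if and only if $k^2\lesssim k$ and $\be\lesssim k$.
\end{enumerate}
\end{thm}

By (iii), part (ii) applies to every kernel covered by Theorem~\ref{thm:ABY}. It also applies to kernels that violate \eqref{eq:ABY} (Example~\ref{exa:1}). The proof in \cite{ABY} uses \eqref{eq:ABY} to invert $k$ in the Banach algebra of series with coefficients $O(k_n)$. Under \eqref{eq:alg} alone this inversion can fail (Example~\ref{exa:2}). We rely instead on the coefficient estimate $k\pre\exp(C\al^-)$.

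Condition \eqref{eq:alg} forces the subcritical case. However, it is enough that $\al$ be majorized by the reciprocal of a series satisfying this condition, and such an $\al$ may be critical.

\begin{thm}\label{thm:B}
Assume Hypotheses~\ref{hyp}, and let $k$ have radius of convergence $1$. Suppose that there is a power series $s\suc0$ with $s_0>0$ such that
\begin{equation}\label{eq:dom}
s^2\lesssim s\qquad\text{and}\qquad\al\pre1/s .
\end{equation}
Then $B_k$ is bounded and every $T\in\Cw$ is $\al$-modelable, with $\CE=\FD$. In the subcritical case the isometry $S$ is absent. If \eqref{eq:adm} holds as well, then $T$ is $\al$-modelable if and only if $\al(T^*,T)\ge0$.
\end{thm}

The choice $s=1$ gives Theorem~\ref{thm:CH}, and $s=k$ gives Theorem~\ref{thm:ABY}. The next result answers Question~\ref{que} completely for a class that contains all regular kernels with only finitely many positive $\al_n$.

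\begin{thm}\label{thm:C}
Assume Hypotheses~\ref{hyp}. Suppose that $k_{n+1}/k_n\to1$ and $\limsup(\al_n^+)^{1/n}<1$. The following statements are equivalent.
\begin{enumerate}[\rm(i)]
\item The $\al$-modelable operators are precisely those with $\al(T^*,T)\ge0$ and $\sigma(T)\subset\ol\D$.
\item The sequence $\{k_n\}$ is bounded.
\item $\sum n\al_n\ne0$ (the value $-\infty$ is allowed).
\end{enumerate}
\end{thm}

In view of Theorems~\ref{thm:CH} and~\ref{thm:A}, one would expect the inequality to suffice for all subcritical kernels, or at least for the regular ones. This is false.

\begin{thm}\label{thm:D}
There is a function $\al$ satisfying Hypotheses~\ref{hyp} and \eqref{eq:adm}, with $k\in A_W$ and $k_{n+1}/k_n\to1$, and a weighted shift $T\in\Adm\al$ such that $\sigma(T)\subset\ol\D$, $\al(T^*,T)\ge I$, and $T$ is not similar to any $\al$-modelable operator.
\end{thm}

So \eqref{eq:alg} cannot be omitted from Theorem~\ref{thm:A}, nor the condition on $\al^+$ from Theorem~\ref{thm:C}. We do not obtain a necessary and sufficient answer to Question~\ref{que} for completely general $\al$.

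\subsection{Contents}
Section~\ref{sec:pre} collects elementary facts. In Section~\ref{sec:factor} we construct the model from a suitable factorization of $k$. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:AB}, Theorem~\ref{thm:C} in Section~\ref{sec:C}, and Theorem~\ref{thm:D} in Section~\ref{sec:D}. Section~\ref{sec:disc} contains examples.

\section{Preliminaries on admissible operators}\label{sec:pre}

For a power series $h$ and an operator $T$, put
\[
\|h\|_T:=\sup_{\|x\|=1}\ \sum_{n=0}^\infty|h_n|\,\|T^nx\|^2 .
\]
By \cite[Proposition 2.3]{ABY}, $T\in\Adm h$ if and only if $\|h\|_T<\infty$. This quantity is monotone in the numbers $|h_n|$ and countably subadditive, and it does not increase when $T$ is replaced by a part of it. Applying the definition to the vectors $T^jx$ gives $\|gh\|_T\le\|g\|_T\|h\|_T$.

For a sequence $a=\{a_n\}_{n\ge0}$, let $h(\nabla)a$ be the sequence with terms $\sum_jh_ja_{n+j}$. The rule $(gh)(\nabla)a=g(\nabla)h(\nabla)a$ is valid if everything is non-negative, or if the double series converges absolutely. Inequalities between sequences are meant termwise.

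If $x\in\CH_k\otimes\CE$ and $h\suc0$, then
\begin{equation}\label{eq:shift}
\sum_{n\ge0}h_n\|(B_k\otimes I_\CE)^nx\|^2=\sum_{n\ge0}h_n\sum_{m\ge n}k_{m-n}\|x_m\|^2=\sum_{m\ge0}(hk)_m\|x_m\|^2 .
\end{equation}
Hence $B_k$ is bounded if and only if $tk\lesssim k$. In that case $\|h\|_{B_k\otimes I_\CE}=\sup_m(hk)_m/k_m$ for $\CE\neq0$. The next lemma is essentially contained in \cite[Section 2]{ABY}.

\begin{lemma}\label{lem:shift}
Assume Hypotheses~\ref{hyp}. Then \eqref{eq:adm} holds if and only if $B_k$ is bounded and lies in $\Adm\al$. If it holds, then every $\al$-modelable operator $T$ lies in $\Cw$, and $\al(T^*,T)=0$ is possible only if $T$ is an isometry.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:shift}, since $\be_1=k_1>0$. Let $T$ be the restriction of $(B_k\otimes I_\CE)\oplus S$ to an invariant subspace $\mathcal L$. Then $T\in\Adm\al$, because $\al\in A_W$. Using \eqref{eq:shift} for $\al^+$ and $\al^-$, and the identity $\al k=1$, we get
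\[
\sum_n\al_n\|T^n(x,y)\|^2=\|x_0\|^2+\al(1)\|y\|^2\ge0,\qquad(x,y)\in\mathcal L .
\]
If this always vanishes, then $x_0=0$ on $\mathcal L$. By invariance, $x=0$ on $\mathcal L$, so $T$ is a part of $S$.
\end{proof}

Since $\be k=2\al^+k-1$, condition \eqref{eq:adm} is equivalent to $\al^+k\lesssim k$.

\section{Models from a Nevanlinna-Pick factor}\label{sec:factor}

We need a theorem of Choquet--Deny type on the half-line. It is a special case of a result of Lau and Rao \cite{LR}. We include a short proof, based on the exchangeability method of Rao and Shanbhag \cite{RS}.

\begin{lemma}\label{lem:CD}
Let $f\suc0$, with $f_0<1$ and $f_mf_{m+1}>0$ for some $m\ge0$. If $b\ge0$ is a non-zero sequence and $f(\nabla)b=b$, then $b_n=b_0\la^n$ for some $\la>0$ with $f(\la)=1$.
\end{lemma}

\begin{proof}
Let $c$ be a real sequence supported on $\{m,m+1\}$. For $p\ge2$ and $n\ge0$,
\begin{align*}
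0&\le\sum_{j_1,\dots,j_p}f_{j_1}\cdots f_{j_p}\,b_{n+j_1+\dots+j_p}\,(c_{j_1}+\dots+c_{j_p})^2\\
&=p\sum_if_ic_i^2\,b_{n+i}+p(p-1)\sum_{i,j}f_if_jc_ic_j\,b_{n+i+j},
\end{align*}
where we have summed out the other indices by means of $f(\nabla)b=b$. Letting $p\to\infty$ shows that the last quadratic form in $c$ is non-negative. Hence $b_{n+1}^2\le b_nb_{n+2}$ for all $n\ge2m$.

The relation $(1-f_0)b_n=\sum_{j\ge1}f_jb_{n+j}$ shows that $b$ is determined by any of its tails. If $b_n=0$ for some $n\ge2m$, then all later terms vanish, and so $b=0$. Therefore the quotients $q_n=b_{n+1}/b_n$ are positive and non-decreasing for $n\ge2m$. Every term on the right of
\[
1=\sum_jf_j\,q_nq_{n+1}\cdots q_{n+j-1}\qquad(n\ge2m)
\]
is non-decreasing in $n$, and is therefore constant. The term $j=m+1$ shows that $q_n$ equals a constant $\la$, and then $f(\la)=1$. Thus $b$ has a tail in common with a multiple of the solution $\{\la^n\}$, and so coincides with it.
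\end{proof}

In the next proposition, $k=s/(1-f)$ has the Nevanlinna-Pick factor $1/(1-f)$. Such factorizations are used for pure operators in \cite{BJ}. Multiplying the inequality by a series with non-negative coefficients is a device of \cite{BY,ABY2}, where it leads to similarity theorems.

\begin{prop}\label{prop:factor}
Assume Hypotheses~\ref{hyp}, and let $B_k$ be bounded. Let $s\suc0$ satisfy $s_0>0$ and $f:=1-\al s\suc0$. Suppose that either
\begin{enumerate}[\rm(a)]
\item $f=0$, or
\item $k$ has radius of convergence $1$ and $f_mf_{m+1}>0$ for some $m\ge0$.
\end{enumerate}
Then every $T\in\Cw\cap\Adm s$ is a part of $(B_k\otimes I_\FD)\oplus S$, where $S$ is an isometry. The summand $S$ is absent in case {\rm(a)} and in the subcritical case.
\end{prop}

\begin{proof}
Fix $x\in H$, and put $a_n=\|T^nx\|^2$ and $d_n=\|DT^nx\|^2$, so that $d=\al(\nabla)a$. Since $\|s\be\|_T<\infty$, we may rearrange to get $s(\nabla)d=a-f(\nabla)a$. Iteration gives
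\[
a=\sum_{p=0}^{P-1}(sf^p)(\nabla)d+f^P(\nabla)a\qquad(P\ge1),
\]
where all terms are non-negative. So $f^P(\nabla)a$ decreases to a sequence $b$ with $0\le b\le a$, and $f(\nabla)b=b$ by dominated convergence. As $f_0=1-s_0<1$, we have $\sum_psf^p=s/(1-f)=k$. Therefore
\begin{equation}\label{eq:riesz}
a=k(\nabla)d+b .
\end{equation}

In case (a), $b=0$. In case (b), suppose that $b\ne0$. By Lemma~\ref{lem:CD}, $b_n=b_0\la^n$ with $f(\la)=1$. Also $s(\la)<\infty$, because $b\le a$ and $T\in\Adm s$. Hence the series $k=\sum_psf^p$ converges on $[0,\la)$ and diverges at $\la$. It follows that $\la=1$ and that we are in the critical case. In all cases, $b$ is constant.

The model is now built as in \cite[Proposition 3.3]{ABY}. By \eqref{eq:riesz}, $V_Dx:=\sum_n(DT^nx)\,t^n$ defines a contraction from $H$ to $\CH_k\otimes\FD$, and clearly $V_DT=(B_k\otimes I_\FD)V_D$. Put $W=(I-V_D^*V_D)^{1/2}$. Then $\|WT^nx\|^2=b_n$, so $SWx:=WTx$ defines an isometry $S$ on $\ol{WH}$. The isometry $x\mapsto(V_Dx,Wx)$ intertwines $T$ with $(B_k\otimes I_\FD)\oplus S$. In case (a) and in the subcritical case, $b=0$ for every $x$, and so $W=0$.
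\end{proof}

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:AB}

It remains to see that the condition $T\in\Adm s$ is automatic. This follows from a Gr\"onwall argument for Taylor coefficients.

\begin{lemma}\label{lem:exp}
Let $\al$ be a real power series with $\al_0=1$. Suppose that $s\suc0$, $s_0>0$, $s^2\pre Cs$ and $\al\pre1/s$. Then
\[
s\pre s_0\exp(C\al^-).
\]
Consequently $\|s\|_T\le s_0\exp(C\|\al\|_T)$ for every $T$, and $\Adm\al\subset\Adm s$.
\end{lemma}

\begin{proof}
Put $\nu=\al^-$, so that $\nu_0=0$. Differentiation preserves the order $\pre$, whence $-(1/s)'\pre-\al'\pre\nu'$. Since $s^2\suc0$ and $\nu'\suc0$,
\[
s'=-s^2\,(1/s)'\pre s^2\nu'\pre Cs\,\nu' .
\]
The series $E=s_0\exp(C\nu)$ satisfies $E'=CE\nu'$ and $E_0=s_0$. If $s_j\le E_j$ for $j\le n$, then
\[
(n+1)s_{n+1}\le C\sum_{j=0}^ns_j(\nu')_{n-j}\le C\sum_{j=0}^nE_j(\nu')_{n-j}=(n+1)E_{n+1}.
\]
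So $s\pre E$ by induction. Finally, $\|E\|_T\le s_0\sum_pC^p\|\nu\|_T^p/p!$ and $\|\nu\|_T\le\|\al\|_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(i) We have $k_1tk\pre k^2\lesssim k$, so $B_k$ is bounded. Lemma~\ref{lem:exp} with $s=k$ gives $\Adm\al\subset\Adm k$. Now apply case (a) of Proposition~\ref{prop:factor}.

(ii) Here $\be k\lesssim k^2\lesssim k$, so Lemma~\ref{lem:shift} supplies the converse of (i).

(iii) If both conditions hold, then (i) and (ii) give the conclusion of Theorem~\ref{thm:ABY}. Conversely, that conclusion, applied to $T=B_k$, shows that $B_k\in\Adm\al\cap\Adm k$. By \eqref{eq:shift}, $k^2\lesssim k$ and $\be\pre\be k\lesssim k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We have $f:=1-\al s=(1/s-\al)s\suc0$ and $k=s\sum_pf^p$. By Lemma~\ref{lem:exp}, $\Cw\subset\Adm s$.

Suppose first that $s_1>0$. Then $ts\lesssim s^2\lesssim s$. Hence $tk\lesssim k$, and all $s_n$ are positive. So $B_k$ is bounded, and either $f=0$ or $f_n>0$ for all large $n$. Proposition~\ref{prop:factor} applies.

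Now let $s_1=0$. Then $f_1=k_1s_0>0$. Since $fk=k-s\pre k$, the shift $B_k$ is again bounded. We apply Proposition~\ref{prop:factor} to $s/2$. This replaces $f$ by $(1+f)/2$, whose first two coefficients are positive.

The last assertion of the theorem follows from Lemma~\ref{lem:shift}.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Choose $\ga>1$ with $\sum_jj\ga^{2j}\al_j^+<\infty$. Since $k_{n+1}/k_n\to1$, there is $K\ge1$ such that
\begin{equation}\label{eq:ratio}
k_{n-j}\le K\ga^jk_n\qquad(0\le j\le n).
\end{equation}
Thus $\al^+k\lesssim k$, which is \eqref{eq:adm}. As $\ga$ can be taken arbitrarily close to $1$, \eqref{eq:ratio} also shows that the spectral radius of $B_k$ is at most $1$. So every $\al$-modelable operator lies in $\Cw$ and has spectrum in $\ol\D$.

Put $\mu=\sum n\al_n$. By monotone convergence, $\mu=\lim_{x\uparrow1}\al'(x)$. On $[0,1)$ we have $\al'=-\al^2k'\le-k_1\al^2<0$, so $\mu\le0$.

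\emph{Suppose that $\mu=0$.} Then $\sum n|\al_n|<\infty$, and the last estimate forces $\al(1)=0$. Hence $(1-x)k(x)\to\infty$ as $x\uparrow1$, and (ii) fails. Consider the Dirichlet shift $Te_m=\sqrt{(m+2)/(m+1)}\,e_{m+1}$ on $\ell^2$. The operators $T^{*n}T^n$ are diagonal, with entries $1+n/(m+1)$. So $T\in\Adm\al$, $\sigma(T)\subset\ol\D$ and $\al(T^*,T)=0$. By Lemma~\ref{lem:shift}, $T$ is not $\al$-modelable, and (i) fails.

\emph{Suppose that $\mu<0$.} We shall construct a series $s\suc0$ with radius of convergence greater than $1$, such that $s_0=1$ and $(\al s)_n<0$ for all $n\ge1$. Granted this, $T\in\Adm s$ whenever $\sigma(T)\subset\ol\D$, and Proposition~\ref{prop:factor} gives (i). Moreover, $f=1-\al s$ is less than $1$ on $[0,1)$, so $\sum f_n\le1$. By induction, the coefficients of $1/(1-f)$ are at most $1$. Hence $k_n\le s(1)$, which is (ii).

To construct $s$, put
\[
\tau_L=K\sum_{j>L}j\ga^{2j}\al_j^+,\qquad\Psi_L(x)=\tau_L+\sum_{j=1}^L\al_j(1+x+\dots+x^{j-1}).
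\]
On $[0,1]$, the continuous functions $\Psi_L$ are non-increasing in $L$. Their limit is $(\al(1)-\al(x))/(1-x)<0$ for $x<1$, and $\mu<0$ for $x=1$. By compactness, we can fix $L$ with $\Psi_L<0$ on $[0,1]$. By uniform continuity, there is $\eta\in(0,\ga-1)$ such that
\begin{equation}\label{eq:neg}
\tau_L+\sum_{j=1}^L\al_jy_j\,(1+x_1+x_1x_2+\dots+x_1\cdots x_{j-1})<0
\end{equation}
whenever all $y_j$ are within $\eta$ of $1$ and all $x_i$ are within $\eta$ of a single point $x\in[0,1]$.

Choose $n_0>L$ with $|k_{n-j}/k_n-1|\le\eta$ for $n>n_0$ and $j\le L$. Then choose $\theta\in(0,1)$ so small that
\begin{equation}\label{eq:theta}
\sum_{j=1}^n\al_jk_{n-j}(1+\theta+\dots+\theta^{j-1})<0\qquad(1\le n\le n_0).
\end{equation}
This is possible because the sum equals $-k_n$ at $\theta=0$. Define
\[
\xi_n=\min\Big\{\theta+\frac{\eta}{2L}\max(n-n_0,0),\ 1+\frac\eta2\Big\},\qquad
\Delta_n=\frac1{\xi_1\cdots\xi_n},\qquad\chi_n=\sum_{i>n}\Delta_i ,
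\]
and $s_n=k_n\chi_n/\chi_0$. The radius of convergence of $s$ is $1+\eta/2$. For $n\ge1$ we have $\sum_{j=0}^n\al_jk_{n-j}=0$, so
\[
\chi_0(\al s)_n=\sum_{j=1}^n\al_jk_{n-j}(\chi_{n-j}-\chi_n)=\Delta_n\sum_{j=1}^n\al_jk_{n-j}\Sigma_{n,j},
\]
where $\Sigma_{n,j}=1+\xi_n+\xi_n\xi_{n-1}+\dots+\xi_n\cdots\xi_{n-j+2}$ has $j$ terms.

For $n\le n_0$ the last sum is negative by \eqref{eq:theta}. Let $n>n_0$. By \eqref{eq:ratio} and the bound $\Sigma_{n,j}\le j\ga^j$, the terms with $j>L$ add up to at most $k_n\tau_L$. The whole sum is then negative by \eqref{eq:neg}, applied with $y_j=k_{n-j}/k_n$, $x_i=\xi_{n-i+1}$ and $x=\min(\xi_n,1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:D}}\label{sec:D}

We shall take $\al=(1-f)^2$, with $f$ as in the following lemma.

\begin{lemma}\label{lem:bad}
There are a series $f$ with $f_0=0$, $f_n>0$ for $n\ge1$, $f(1)\le1/2$ and $f_{n+1}/f_n\to1$, and a sequence $a$ of positive numbers, such that
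\[
2a\le f(\nabla)a\le130\,a .
\]
\end{lemma}

\begin{proof}
Put $M_j=j+1$. For $j\ge1$ and $n\in\Z$, let
\[
c_j=2^{-j-2},\qquad\rho_j=1-1/M_j,\qquad\psi^{(j)}_n=\rho_j^{|n|}/M_j .
\]
Then $\sum_n\psi^{(j)}_n\le2$, and $\psi^{(j)}_n\ge1/(4M_j)$ for $|n|\le M_j$. Also
\begin{equation}\label{eq:psi}
\sum_{n\in\Z}\psi^{(j)}_ny^n\le\frac2{M_j(1-\rho_jy)}\le4\qquad\text{for }1\le y\le1+\frac1{2M_j}.
\end{equation}
With positive integers $N_j$ to be chosen, we define
\[
\varphi^{(j)}=\sum_{n\ge1}\psi^{(j)}_{n-N_j}t^n,\qquad f^{(j)}=\sum_{i=1}^jc_i\varphi^{(i)},\qquad f=\sum_{i=1}^\infty c_i\varphi^{(i)} .
\]
Whatever the $N_j$ are, $f(1)\le1/2$. The quotients of consecutive coefficients of $\varphi^{(j)}$ lie in $[\rho_j,1/\rho_j]$, and $\varphi^{(i)}_n=o(\varphi^{(j)}_n)$ as $n\to\infty$ if $i<j$. Hence $f_{n+1}/f_n\to1$. Put $G^{(j)}=1/(130-f^{(j)})\suc0$.

Along with the $N_j$, we construct finitely supported sequences $0\le u^{(0)}\le u^{(1)}\le\cdots$ and numbers $y_j\in(1,1+1/(2M_{j+1})]$. The sequence $u^{(j)}$ will equal a constant $U_j>0$ on an interval of integers $J_j=[m_j,m_j+M_j)$ and will vanish to the right of it. We require that
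\begin{enumerate}[\rm(a)]
\item $f^{(j)}(\nabla)u^{(j)}\ge2u^{(j)}$ outside $J_j$;
\item $f^{(j)}(y_j)\le65$ and $U_jy_j^{-m_j}\le2^{-j}$;
\item $\sum_nG^{(j)}_nu^{(j)}_n<2-2^{-j}$.
\end{enumerate}
We start with $f^{(0)}=0$, $u^{(0)}=(1,0,0,\dots)$, $m_0=0$ and $y_0=5/4$.

Suppose that stage $j$ is complete. Write $c,M,\psi,\varphi,N$ for the objects with index $j+1$, and let $J=[m_j,m_j+M)\supset J_j$. Fix $l\ge1$ with $2^{-l}U_j\le2^{-j-1}$. For $N\ge M$ put
\[
u^{(j+1)}=u^{(j)}+U_j\sum_{i=1}^l(8/c)^i\,\mathbf 1_{J+iN},\qquad y_{j+1}=(16/c)^{1/N}.
\]
Thus $m_{j+1}=m_j+lN$ and $U_{j+1}=U_j(8/c)^l$. We check that (a)--(c) hold if $N$ is large.

(a) If $n\in J+iN$ and $0\le i<l$, then the $M$ points of $J+(i+1)N$ contribute at least $\frac c4U_j(8/c)^{i+1}=2U_j(8/c)^i$ to the $n$th term of $c\varphi(\nabla)u^{(j+1)}$. This settles $J_j$ and all new intervals except the last. Elsewhere the inequality is inherited from stage $j$.

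(b) As $N\to\infty$, $y_{j+1}\to1$. The series $f^{(j)}$ has radius of convergence greater than $1$, so eventually $f^{(j)}(y_{j+1})\le1$. By \eqref{eq:psi}, $c\varphi(y_{j+1})\le4c\,y_{j+1}^N=64$. Finally, $U_{j+1}y_{j+1}^{-m_{j+1}}\le U_j(8/c)^l(16/c)^{-l}\le2^{-j-1}$.

(c) We have $G^{(j+1)}=\sum_{q\ge0}c^q\varphi^q(G^{(j)})^{q+1}$. Let $R^{(q)}$ be the convolution on $\Z$ of $q$ copies of $\psi$ with the coefficient sequence of $(G^{(j)})^{q+1}$. These sequences do not depend on $N$, and $\sum_qc^q\|R^{(q)}\|_{\ell^1}<\infty$. Since $G^{(j+1)}_n\le\sum_qc^qR^{(q)}_{n-qN}$, dominated convergence gives
\[
\limsup_{N\to\infty}G^{(j+1)}_{n+iN}\le c^iR^{(i)}_n\qquad\text{for fixed }n,i\ge0 .
\]
By \eqref{eq:psi} and (b) at stage $j$,
\[
\sum_{n\in J}R^{(i)}_n\le y_j^{-m_j}\sum_{n\in\Z}R^{(i)}_ny_j^n\le y_j^{-m_j}\,4^i\,65^{-i-1}.
\]
As $R^{(0)}_n=G^{(j)}_n$, we obtain
\[
\limsup_{N\to\infty}\sum_nG^{(j+1)}_nu^{(j+1)}_n\le\sum_nG^{(j)}_nu^{(j)}_n+\frac{U_jy_j^{-m_j}}{65}\sum_{i\ge1}\Big(\frac{32}{65}\Big)^i<2-2^{-j-1}.
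\]
This completes the induction.

Let $u=\lim u^{(j)}$ and $G=1/(130-f)$. Since $m_j\to\infty$, the sequence $u$ has infinite support, and $f(\nabla)u\ge2u$ by (a). By (c) and monotone convergence, $\sum G_nu_n\le2$. Put $a=G(\nabla)u$, so that $a_0\le2$ and all $a_n>0$. From $130G=1+fG$ we get $130a=u+f(\nabla)a\ge f(\nabla)a$. In particular $f_1a_{n+1}\le130a_n$, so all $a_n$ are finite. Lastly, $f(\nabla)a=G(\nabla)f(\nabla)u\ge2a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Take $f$ and $a$ from Lemma~\ref{lem:bad}, and put $\al=(1-f)^2$. Then $k=\sum_{q\ge0}(q+1)f^q$ lies in $A_W$, and Hypotheses~\ref{hyp} hold. Since $k-fk=1/(1-f)\suc0$, we have $fk\pre k$. Hence $\be k\pre(1+f)^2k\pre4k$.

Next we show that $k_{n+1}/k_n\to1$. Put $h=2(1-f)^{-3}$. Then $k'=f'h$, that is, $nk_n=\sum_{m\le n}mf_mh_{n-m}$. For fixed $L$, the terms with $m\le L$ add up to at most $L(fh)_n$. For every $\ep>0$,
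\[
(fh)_n=\sum_qq(q+1)(f^q)_n\le\ep nk_n+\sum_{q>\ep n}q(q+1)2^{-q}.
\]
The last sum is exponentially small in $n$, whereas $k_n\ge f_n$ and $f_n^{1/n}\to1$. So $(fh)_n=o(nk_n)$. Therefore, as $n\to\infty$,
\[
nk_n\sim\sum_{L<m\le n}mf_mh_{n-m},\qquad(n+1)k_{n+1}\sim\sum_{L<m\le n}(m+1)f_{m+1}h_{n-m}.
\]
Since $L$ is arbitrary and $(m+1)f_{m+1}/(mf_m)\to1$, the claim follows.

Define $T$ on $\ell^2$ by $Te_m=(a_{m+1}/a_m)^{1/2}e_{m+1}$. It is bounded, because $f_1a_{m+1}\le130a_m$. The operators $T^{*n}T^n$ are diagonal, with entries $a_{m+n}/a_m$. Hence
\begin{equation}\label{eq:fp}
2^p\le\|f^p\|_T\le130^p\qquad(p\ge1).
\end{equation}
In particular $T\in\Adm\al$. Also $f_n\|T^n\|^2\le130$, so $\sigma(T)\subset\ol\D$. Moreover,
\[
\al(\nabla)a=a+f(\nabla)\big(f(\nabla)a-2a\big)\ge a ,
\]
which says that $\al(T^*,T)\ge I$.

On the other hand, \eqref{eq:shift} and the inequalities $fk\pre k$ and $f(1)\le1$ show that $\|f\|_R\le1$ for every $\al$-modelable operator $R$. If $T=X^{-1}RX$, then $\|f^p\|_T\le\|X\|^2\|X^{-1}\|^2$ for all $p$. This contradicts \eqref{eq:fp}.
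\end{proof}

\section{Discussion of Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}}\label{sec:disc}

The first two examples are built on one weight $w$. Integration by parts gives $\int_1^\infty x^{-2}e^{i\tau x}\,dx=ie^{i\tau}/\tau+O(\tau^{-2})$ as $\tau\to\infty$. So we can fix $\tau>0$ for which this integral is a negative number $-\kappa$, with $\kappa\le1$. Put $\eta_j=2^{-j}\kappa/10$. For odd integers $1=N_0<N_1<\cdots$, let
\[
w^{(j)}=\sum_{n\ge N_j}\frac{N_j}{n^2}\,\eta_j^{n/N_j}t^n,\qquad v^{(j)}=\sum_{m<j}w^{(m)},\qquad w=\sum_{j\ge0}w^{(j)},\qquad z_j=\eta_j^{-1/N_j}e^{i\tau/N_j}.
\]
Then $w^{(j)}(|z_j|)\le2$ and $w(1)\le2\sum\eta_j<\kappa/2$. The series $v^{(j)}$ does not depend on $N_j$ and converges absolutely at $|z_{j-1}|>1$. So we can choose $N_j>4N_{j-1}$ recursively in such a way that
\begin{gather}
v^{(j)}\big((e^2/\eta_j)^{1/N_j}\big)\le1,\qquad v^{(j)}_{4N_j}\le w^{(j)}_{4N_j},\label{eq:w1}\\
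|v^{(j)}(z_j)-v^{(j)}(1)|\le1/j,\qquad\sum_{n\ge N_j}\big((1+v^{(j)})^2\big)_n|z_{j-1}|^n\le1/j.\label{eq:w2}
\end{gather}

Splitting the convolution sum at $n/2$ gives $(w^{(j)})^2\pre16w^{(j)}$. Next, $w^{(j)}_{n-m}\le(e^2/\eta_j)^{m/N_j}w^{(j)}_n$ for $0\le m\le n$, so $v^{(j)}w^{(j)}\pre w^{(j)}$ by \eqref{eq:w1}. Thus
\begin{equation}\label{eq:w3}
w^2\pre18w .
\end{equation}
However, for $n=4N_j$ we have $w_n\le\eta_j^4/(8N_j)$ by \eqref{eq:w1}, while
\[
\sum_{N_j\le m\le2N_j}w_mw_{n-m}\ge\frac{\eta_j^4}{36N_j}.
\]
So \eqref{eq:ABY} fails for every sequence $\{k_n\}$ that is comparable with $\{w_n\}$ for $n\ge1$.

\begin{exa}\label{exa:1}
Let $k_0=1$, $k_n=\ep w_n$ for odd $n$, and $k_n=\ep^3w_n$ for even $n\ge2$, where $\ep>0$ is small. By \eqref{eq:w3}, $k^2\lesssim k$ and $(k-1)^p\pre\ep^p18^{p-1}w$. So $\al=\sum_p(1-k)^p$ satisfies Hypotheses~\ref{hyp} and $\be\lesssim k$. For even $n\ge2$ we have $w_{n-1}\ge w_n$, since the $N_j$ are odd, and hence
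\[
\al_n\ge\big(\ep^2w_1-O(\ep^3)\big)w_n>0 .
\]
Thus Theorem~\ref{thm:A}~(ii) applies, although Theorems~\ref{thm:CH} and~\ref{thm:ABY} do not.

The function $\tilde\al(t)=\al(t)-\al(1)t$ is critical and has the same positive coefficients. Its reciprocal $\tilde k=k\sum_p(\al(1)tk)^p$ has positive coefficients and radius of convergence $1$. It satisfies $\tilde\al^+\tilde k\lesssim k\tilde k\lesssim\tilde k$, and \eqref{eq:dom} holds for $\tilde\al$ with $s=k$. By Theorem~\ref{thm:B}, the $\tilde\al$-modelable operators are exactly those with $\tilde\al(T^*,T)\ge0$.
\end{exa}

\begin{exa}\label{exa:2}
The condition $\be\lesssim k$ in Theorem~\ref{thm:A} does not follow from \eqref{eq:alg}. Put $\la=1/(\kappa-w(1))$ and $k=1+\la w$. Since $\la w(1)<1$, Hypotheses~\ref{hyp} hold, and \eqref{eq:w3} gives \eqref{eq:alg}.

Suppose that $\be\lesssim k$. Let $X_j$ and $Y_j$ be the values at $z_j$ of the truncations of $\al$ and $k$ to degrees less than $N_{j+1}$. In these degrees, $k$ agrees with $1+\la v^{(j+1)}$. Since $v^{(j+1)}(|z_j|)\le3$, the numbers $X_j$ are bounded. The identity $\al k=1$ and the second bound in \eqref{eq:w2} give $X_jY_j\to1$. But $w^{(j)}(z_j)$ is a Riemann sum for the integral that defines $-\kappa$. So, by \eqref{eq:w2},
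\[
Y_j=1+\la v^{(j)}(z_j)+\la w^{(j)}(z_j)+o(1)\longrightarrow1+\la(w(1)-\kappa)=0,
\]
a contradiction.
\end{exa}

\begin{exa}
Let $\al(t)=(1-t)^ag(t)$ satisfy Hypotheses~\ref{hyp}, where $0<a\le1$ and $g$ is analytic and zero-free in a neighborhood of $\ol\D$. By Darboux's method, $k_n\sim n^{a-1}/(\Gamma(a)g(1))$. If $a<1$, the same method shows that $\al_n<0$ for large $n$. If $a=1$, the $\al_n$ decay exponentially. By Theorem~\ref{thm:C}, every $T\in\Cw$ with $\sigma(T)\subset\ol\D$ is $\al$-modelable. For such functions, \cite{ABY2} gives a model up to similarity.
\end{exa}

\begin{rem}
The assumption $k_{n+1}/k_n\to1$ cannot be deleted from Theorem~\ref{thm:C}. The kernel $k(t)=(1+t/2)/(1-t^2)$ has coefficients between $1/2$ and $1$, and $\al$ is analytic near $\ol\D$. Any non-unitary $T$ with $T^2=I$ satisfies $\al(T^*,T)=0$. By Lemma~\ref{lem:shift}, it is not $\al$-modelable.
\end{rem}

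\end{document}
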